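\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\MAX}{MAX}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dx}{\partial_x}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bes}{\ft{b}^s_{p,\infty}}
\newcommand{\FL}{\mathcal{F}L^{s,p}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\II}{\mathcal{I}}

\begin{document}

\title[White noise for the periodic KdV]
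{\bf A short proof of the invariance of the white noise for KdV}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that the periodic KdV equation is almost surely globally
well-posed for mean 0 white noise data and that its flow preserves the white noise.
The proof includes local well-posedness in the Besov-type spaces $\bes$,
$s=-\frac12+$, $p=2+$, in which T.~Oh obtained these results.
One contraction argument yields existence, uniqueness, and the convergence of a
measure-preserving finite dimensional approximation.
Neither complete integrability nor any earlier well-posedness theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

We study real-valued solutions with spatial mean 0 of the Korteweg-de Vries (KdV) equation
on $\T=\R/2\pi\Z$:
\begin{equation}\label{KDV}
u_t+u_{xxx}+uu_x=0,\qquad u|_{t=0}=u_0 .
\end{equation}
The mean 0 white noise $\mu$ is the law of the random series
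\begin{equation}\label{white}
\sum_{n\ne0}g_ne^{inx},
\end{equation}
where $g_1,g_2,\dots$ are independent standard complex Gaussians and $g_{-n}=\overline{g_n}$.
Our aim is a short and self-contained proof that \eqref{KDV} has a global flow on a set of
full $\mu$-measure and that this flow preserves $\mu$.

We begin with the deterministic background.
Bourgain \cite{BO93} solved \eqref{KDV} in $L^2$ by a contraction argument in the spaces $X^{s,b}$.
Kenig-Ponce-Vega \cite{KPV} and Colliander-Keel-Staffilani-Takaoka-Tao \cite{CKSTT03}
carried this method down to $H^{-\frac12}$.
Below that regularity the solution map is not uniformly continuous on bounded sets
(Christ-Colliander-Tao \cite{CCT}), and the series \eqref{white} almost surely lies just outside $H^{-\frac12}$.
Global well-posedness in $H^{-1}$ was proved by Kappeler-Topalov \cite{KT}, and again by
Killip-Vi\c{s}an \cite{KV}, using complete integrability.

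Several proofs of the invariance of $\mu$ are known.
The first, by Quastel-Valk\'o \cite{QV}, combines \cite{KT}, the Miura transform \cite{CM},
and the invariance of the Gibbs measure for the modified KdV equation \cite{BO94}.
Oh-Quastel-Valk\'o \cite{OQV} realize $\mu$ as a weak limit of invariant Gibbs measures, and
Killip-Murphy-Vi\c{s}an \cite{KMV} approximate KdV by commuting flows that preserve $\mu$.
These arguments take a well-posedness theorem below $H^{-\frac12}$ as an input.
T.~Oh \cite{OH1} instead built the flow directly, without integrability, in the space with norm
\[
\|\phi\|_{\bes}=\sup_{j\ge0}\Big(\sum_{2^j\le|n|<2^{j+1}}|n|^{sp}|\ft\phi(n)|^p\Big)^{\frac1p},
\]
which carries $\mu$ when $sp<-1$.
His argument goes through a bilinear estimate in a Bourgain space with a weight tailored to
the resonances. In \cite{OH2,OH3} he gave another argument, by a priori estimates on the
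second iteration introduced by Bourgain \cite{BO97}.

We reprove both main theorems of \cite{OH1}. Write $S(t)=e^{-t\dx^3}$ and
$\|\phi\|_{\FL}=\||n|^s\ft\phi(n)\|_{\ell^p}$.
The notion of solution and the class $\XX$ in which uniqueness holds are given in
Definition~\ref{DEF:sol}.

\begin{maintheorem}\label{THM:LWP}
Let $2\le p\le\frac{60}{29}$ and $-\frac12<s\le-\frac{29}{60}$.
Then \eqref{KDV} is locally well-posed in $\bes$.
More precisely, for $K\ge1$ there is $T\sim K^{-180}$ such that each $u_0$ with
$\|u_0\|_{\bes}\le K$ gives rise to a unique solution $u\in\XX([-T,T])$.
The map $u_0\mapsto u-S(t)u_0$ is Lipschitz from this ball into
$C([-T,T];H^s)\subset C([-T,T];\bes)$.
The same holds with $\FL$ in place of $\bes$.
\end{maintheorem}

The range contains all pairs with $2<p\le\frac{60}{29}$ and $-\frac12<s<-\frac1p$,
hence all $s=-\frac12+$ and $p=2+$ with $sp<-1$.

\begin{maintheorem}\label{THM:GWP}
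Let $s$ and $p$ be as above, with $sp<-1$.
There is a set $\Sigma\subset\bes$ with $\mu(\Sigma)=1$ such that, for $u_0\in\Sigma$,
\eqref{KDV} has a unique global solution $u\in\XX(\R)$.
It belongs to $C(\R;\bes)$ and, on compact time intervals, depends continuously on $u_0$.
The maps $\Phi_t:u_0\mapsto u(t)$ form a group of measurable bijections of $\Sigma$,
and each of them preserves $\mu$.
\end{maintheorem}

Here is the idea. With $L=\partial_t+\dx^3$, we split
\[
-uu_x=LY(u,u)+A(u,u),
\]
where $A$ collects the interactions in which an input has large modulation, and we put $w=u-Y(u,u)$.
The operator $A$ is bounded, even slightly below $H^{-\frac12}$, when its first argument has more than half
a derivative in time. The function $w$ has this regularity, so it remains to treat $A(Y(u,u),u)$.
One pointwise bound on its symbol (Lemma~\ref{LEM:symbol}) controls everything except the
resonant sum $\ft u(n)\sum_k|\ft u(k)|^2/k$.
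For white noise this sum is not absolutely convergent, but it cancels under $k\mapsto-k$ and leaves
a multiple of $|\ft u(n)|^2\ft u(n)/n$, which is controlled by a weighted $\ell^6$ norm.
The nonlinear estimates require no dyadic decomposition and no case analysis on the relative sizes of the frequencies.
The only results quoted in the proof are the textbook linear estimates \eqref{linear} and Liouville's theorem.

\begin{remark}
Substituting the equation into the input of large modulation, and the cancellation of the resonant sum,
go back to Bourgain \cite{BO97}; see also \cite{OH2}, and \cite{BIT} for the normal form viewpoint.
The closest work is that of McConnell and S.~Oh \cite{MO}, who introduced a normal form
restricted by essentially the modulation cutoffs that we use.
They obtain local well-posedness for small data in $H^s$, $s>-\frac23$, using spaces
that depend on the data and an $L^6$ estimate from decoupling.
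Our $Y$ divides by the modulation of the output rather than by the resonance function.
It is therefore an exact inverse of $L$ on its part of the nonlinearity, and differentiating it produces
no further terms.

Colliander-Keel-Staffilani-Takaoka-Tao \cite{CKSTT05} showed that a sharp frequency truncation
spoils the cancellation, and used a smooth truncation instead.
We keep the sharp truncation and subtract the defect, which only rotates phases and so preserves $\mu$.
The passage from local to global solutions is Bourgain's argument \cite{BO94}; see also Tzvetkov \cite{TZ}.
\end{remark}

\begin{remark}
Smooth solutions of \eqref{KDV} are solutions in our sense.
Since our solution map is continuous on a space in which smooth data are dense
(Proposition~\ref{PROP:local}), it is the unique continuous extension of the classical one.
By Theorem~\ref{THM:LWP}, $u$ is continuous in time with values in $\bes$ exactly when $S(t)u_0$ is.
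This holds for $u_0$ in the closure of the smooth functions, but not for all of $\bes$,
as $\ft{u_0}(n)=|n|^{-s-\frac1p}$ shows.
\end{remark}

Section~\ref{SEC:notation} fixes the notation.
In Section~\ref{SEC:measure} we introduce the finite dimensional approximation and
reduce both theorems to a deterministic statement, Proposition~\ref{PROP:local}.
That proposition is proved in Section~\ref{SEC:LWP}.

\section{Notation}\label{SEC:notation}

Throughout, $s$ and $p$ are as in Theorem~\ref{THM:LWP}, and
\[
\eps=\tfrac1{60},\qquad a=\tfrac12+\eps,\qquad b=\tfrac12-2\eps,
\qquad\text{so that}\quad -\tfrac12<s\le a-1 .
\]
Implicit constants may depend on $s$ and $p$, and $\jb{x}=1+|x|$.
Functions have spatial mean 0, and \emph{all spatial frequencies are nonzero integers}.
We write $\phi=\sum\ft\phi(n)e^{inx}$ and $\|\phi\|_{H^\alpha}=\||n|^\alpha\ft\phi(n)\|_{\ell^2}$.
The projection onto $|n|\le N$ is $P_N$, and $P_\infty$ is the identity.

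Our phase space is the separable Banach space $E$ of real distributions with
\[
\|\phi\|_E=\|\phi\|_{H^{-a}}+\big\||n|^{\frac{s-1}3}\ft\phi(n)\big\|_{\ell^6}<\infty .
\]
On $E$, the group $S(t)$ is isometric and strongly continuous, and the $P_N$ are contractions converging strongly to the identity.
For real distributions we have the continuous embeddings
\begin{equation}\label{embed}
H^s\subset\FL\subset\bes\subset E .
\end{equation}
Indeed, by H\"older's inequality the $j$th dyadic block contributes at most a constant times
$(2^{-j(\eps+s+\frac1p)}+2^{-j\frac{1+2s}3})\|\phi\|_{\bes}$ to $\|\phi\|_E$, and this is summable in $j$.

We parametrize the space-time Fourier transform by the modulation $\s$:
\[
u(x,t)=\sum_n\int_\R e^{inx+i(n^3+\s)t}\,\wt u(n,\s)\,d\s,\qquad
\|u\|_{X^{\alpha,\beta}}=\big\||n|^\alpha\jb\s^\beta\wt u\big\|_{\ell^2_nL^2_\s}.
\]
Thus $L$ multiplies $\wt u$ by $i\s$. We also need the norm
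\[
\|u\|_Z=\|u\|_{X^{-a,b}}+\big\||n|^s\wt u\big\|_{\ell^2_nL^1_\s}.
\]
Since $a>\frac12$, we have $X^{s,a}\subset Z\subset C_b(\R;H^s)$.

The $k$-linear operator with \emph{symbol} $M$ sends $(u_1,\dots,u_k)$ to the function whose transform
at $(n,\s)$ is
\[
\sum_{n_1+\dots+n_k=n}\int M\prod_{j=1}^k\wt{u_j}(n_j,\s_j)\,d\s_1\cdots d\s_{k-1},
\qquad\text{where}\quad n^3+\s=\sum_{j=1}^k(n_j^3+\s_j).
\]
All symbols below turn into their conjugates when every variable changes sign, so the operators preserve real-valuedness.
For $k=2$ the constraint reads $\s=\s_1+\s_2-3nn_1n_2$.
Let $Y$ be the bilinear operator with symbol
\[
M_Y=-\frac n{2\s}\,\ind\big\{|\s_1|,|\s_2|\le|nn_1n_2|\big\}.
\]
On the support of $M_Y$,
\begin{equation}\label{Ysupp}
|nn_1n_2|\le|\s|\le5|nn_1n_2|,\qquad\text{hence}\qquad |M_Y|\le|n_1n_2|^{-1}.
\end{equation}
We will see in Proposition~\ref{PROP:multi} that $Y$ maps $X^{-a,b}\times X^{-a,b}$ into $Z$.

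\begin{definition}\label{DEF:sol}
Let $I$ be an interval. The class $\XX(I)$ consists of those $u\in C(I;E)$ which,
in a relative neighborhood of each point of $I$, coincide with some real $U$ satisfying
\begin{equation}\label{class}
U\in X^{-a,b},\qquad W:=U-Y(U,U)\in X^{-a,a}.
\end{equation}
A \emph{solution} of KdV on $I$ is a function $u\in\XX(I)$ such that
$Lu+\frac12\dx(P_Nu)^2\to0$ as $N\to\infty$, in the sense of distributions on the interior of $\T\times I$.
\end{definition}

Defining the nonlinearity through frequency cutoffs follows Christ \cite{CH}.
The definition is local in time and invariant under time translations.
It includes smooth solutions, because $Y$ has a bounded symbol and so preserves rapid decay of the Fourier transform.

\section{The White Noise and Its Finite Dimensional Approximation}\label{SEC:measure}

Since $|n|^{-a}\in\ell^2$ and $|n|^{\frac{s-1}3}\in\ell^6$, Minkowski's inequality shows that
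the $E$ norm of \eqref{white} has finite moments of all orders.
Thus $\mu$ is a Borel probability measure on $E$, and
\begin{equation}\label{tail}
\mu(\|\phi\|_E>K)\lesssim K^{-181}.
\end{equation}

For $N\in\mathbb N$ we approximate KdV by the ordinary differential equation
\begin{equation}\label{KDVN}
Lv=Q_N(v)-\Omega_N(v),\qquad v=P_Nv .
\end{equation}
Here $Q_N(v)=-\frac12P_N\dx(P_Nv)^2$, and $\Omega_N(v)$ has Fourier coefficients $i\omega_n\ft v(n)$, where
\begin{equation}\label{omega}
\omega_n=-\omega_{-n}=\frac13\sum_{N-n<k\le N}\frac{|\ft v(k)|^2}k
-\ind\{2n>N\}\frac{|\ft v(n)|^2}{6n}\qquad(0<n\le N)
\end{equation}
and $\omega_n=0$ for $|n|>N$. The reason for this choice will appear in Lemma~\ref{LEM:identity}.
For $\phi\in E$, let $\Phi^N_t\phi$ be the solution of \eqref{KDVN} with initial value $P_N\phi$.

\begin{lemma}\label{LEM:finite}
The solution $\Phi^N_t\phi$ exists for all $t$. If $\phi$ has law $\mu$, then $\Phi^N_t\phi$ has the same law as $P_N\phi$.
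\end{lemma}

\begin{proof}
We have $\int vQ_N(v)\,dx=\int v\,\Omega_N(v)\,dx=0$, so $\int v^2dx$ is conserved and the flow is global.
In the coordinates $z_n=\ft v(n)$, $1\le n\le N$, the divergence of the vector field is
$2\operatorname{Re}\sum\partial\dot z_n/\partial z_n$.
The $n$th coefficient of $Q_N(v)$ does not contain $z_n$, since $v$ has mean 0.
The remaining terms contribute $in^3-i\,\partial(\omega_nz_n)/\partial z_n$, which is purely imaginary because
$\omega_n$ is a real linear combination of the $|z_k|^2$.
By Liouville's theorem the flow preserves Lebesgue measure.
It therefore preserves the law of $P_N\phi$, whose density is a function of $\int v^2dx$.
\end{proof}

The following proposition contains all the deterministic analysis.

\begin{proposition}\label{PROP:local}
There is $c>0$ such that the following holds with $T_K=cK^{-180}$, $K\ge1$.

\textup{(i)} If $\|\phi\|_E\le K$, then KdV has a solution $u$ on $[-T_K,T_K]$ with $u(0)=\phi$.
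The map $\phi\mapsto u-S(t)\phi$ is Lipschitz from this ball into $C([-T_K,T_K];H^s)$.
Moreover, $\|\Phi^N_t\phi\|_E\lesssim K$ for $|t|\le T_K$, uniformly in $N$.

\textup{(ii)} If $u$ is any solution on a compact interval $I\ni0$, then $\Phi^N_tu(0)\to u(t)$ in $C(I;E)$.
In particular, $u$ is determined by $u(0)$.
\end{proposition}

Theorem~\ref{THM:LWP} follows at once from this and \eqref{embed}.

\begin{proof}[Proof of Theorem~\ref{THM:GWP}]
For $J\in\mathbb N$, put $\Lambda^N_J(\phi)=\sup_{|t|\le J}\|\Phi^N_t\phi\|_E$.
By (i), $\Lambda^N_J(\phi)\le CK$ provided that $\|\Phi^N_t\phi\|_E\le K$ at each of the
$O(JK^{180})$ multiples $t$ of $T_K$ in $[-J,J]$.
Lemma~\ref{LEM:finite} and \eqref{tail} then give
$\mu(\Lambda^N_J>CK)\lesssim JK^{-1}$, uniformly in $N$.
By Fatou's lemma, the Borel set
\[
\Sigma_0=\Big\{\phi\in E:\ \liminf_{N\to\infty}\Lambda^N_J(\phi)<\infty\ \text{ for all }J\Big\}
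\]
has full measure.

Let $\phi\in\Sigma_0$, and let $u$ be the maximal solution with $u(0)=\phi$.
By (ii), $\|u(t)\|_E\le\liminf_N\Lambda^N_J(\phi)$ for all $|t|\le J$ in its interval of existence.
Hence $u$ is global, by (i). Conversely, (ii) shows that the initial value of any global solution lies in $\Sigma_0$.
So $\Sigma_0$ is exactly the set of data with a global solution, and by uniqueness the maps $\Phi_t$ form a group acting on it.
They are measurable, being pointwise limits of the continuous maps $\Phi^N_t$.
For bounded continuous $F$ on $E$, dominated convergence and Lemma~\ref{LEM:finite} give
\[
\int F(\Phi_t\phi)\,d\mu=\lim_{N\to\infty}\int F(\Phi^N_t\phi)\,d\mu
=\lim_{N\to\infty}\int F(P_N\phi)\,d\mu=\int F\,d\mu .
\]
This is the invariance.

Finally, iterating (i) shows that $\Phi_t\phi-S(t)\phi$ belongs to $C([-J,J];H^s)$ for each $J$,
with locally Lipschitz dependence on $\phi\in\Sigma_0$.
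Since $\int\|\phi\|_{\FL}^p\,d\mu\sim\sum|n|^{sp}<\infty$, the set $\Sigma=\Sigma_0\cap\FL$ has full measure.
By \eqref{embed} and the strong continuity of $S(t)$ on $\FL$, this set is invariant and has the remaining properties.
\end{proof}

\section{Local Well-Posedness}\label{SEC:LWP}

We decompose the nonlinearity in Subsection~\ref{SUB:dec} and estimate the pieces in
Subsections~\ref{SUB:lin} and~\ref{SUB:multi}. Proposition~\ref{PROP:local} is proved in Subsection~\ref{SUB:fix}.

\subsection{Decomposition of the nonlinearity}\label{SUB:dec}

Let $A$ be the bilinear operator with symbol
\[
M_A=-in\,\ind\big\{|\s_1|>\max(|\s_2|,|nn_1n_2|)\big\}.
\]
For three inputs, we always restrict to $m:=n_1+n_2\ne0$, and we put $\rho=\s_1+\s_2-3mn_1n_2$.
The composition $A(Y(u_1,u_2),u_3)$ has symbol
\[
M=\frac{inm}{2\rho}\,\ind\big\{|\s_1|,|\s_2|\le|mn_1n_2|\big\}\,
\ind\big\{|\rho|>\max(|\s_3|,|nmn_3|)\big\}.
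\]
Let $B$ be the trilinear operator with symbol $M-M_0$, where
\[
M_0=\frac i{6n_3}\,\ind\{n_1=n\text{ or }n_2=n\},
\]
and write $B(v)=B(v,v,v)$.
For $N\le\infty$, we obtain $Y_N$, $A_N$, $B_N$ by restricting the symbols to the set where all frequencies,
including $n$ and $m$, are at most $N$ in absolute value. Lastly, define $R(\phi)$ by
\[
\ft{R(\phi)}(n)=-\frac i{6n}|\ft\phi(n)|^2\ft\phi(n).
\]

\begin{lemma}\label{LEM:identity}
Let $N<\infty$, and let $v$ be real with $\wt v(n,\cdot)\in L^1(\R)$ for each $n$. Then
\begin{equation}\label{identity}
Q_N(v)-\Omega_N(v)=LY_N(v,v)+A_N\big(v-Y_N(v,v),v\big)+B_N(v)+P_NR(v).
\end{equation}
\end{lemma}

\begin{proof}
All sums are finite and all integrals converge absolutely.
The symbol of $Q_N$ is $-\frac{in}2$. The region $|\s_1|,|\s_2|\le|nn_1n_2|$ contributes $LY_N(v,v)$.
Up to a null set, its complement consists of the support of $M_A$ and its image under exchange of the inputs. Hence
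\[
Q_N(v)=LY_N(v,v)+A_N(v,v).
\]
It remains to show that $A_N(Y_N(v,v),v)-B_N(v)=\Omega_N(v)+P_NR(v)$.
The left side is the trilinear operator with the truncated symbol $M_0$.
By real-valuedness it suffices to compute its $n$th coefficient for $0<n\le N$.
Put $k=n_3$, so that $m=n-k$. Then $k$ runs over $[n-N,N]\setminus\{0,n\}$, and $(n_1,n_2)$ is $(n,-k)$ or $(-k,n)$.
These two pairs coincide when $k=-n$, a value which occurs if and only if $2n\le N$.
So the coefficient is
\[
i\,\ft v(n)\bigg(\frac13\sum_{n-N\le k\le N}\frac{|\ft v(k)|^2}k-\frac{|\ft v(n)|^2}{3n}
+\ind\{2n\le N\}\frac{|\ft v(n)|^2}{6n}\bigg).
\]
The terms with $|k|\le N-n$ cancel in pairs. By \eqref{omega}, what is left is
$i\,\ft v(n)\big(\omega_n-\frac1{6n}|\ft v(n)|^2\big)$.
\end{proof}

\subsection{Linear estimates}\label{SUB:lin}

Fix a real $\eta\in C_c^\infty((-2,2))$ with $\eta=1$ on $[-1,1]$, and put
\[
\eta_T(t)=\eta(t/T),\qquad \II F(t)=\eta(t)\int_0^tS(t-t')F(t')\,dt'.
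\]
Since $\frac12<a<1$, the following standard estimates hold for every $\alpha\in\R$; see \cite[Section~2.6]{TAO}:
\begin{equation}\label{linear}
\|\eta S(t)\phi\|_{X^{\alpha,a}}\lesssim\|\phi\|_{H^\alpha},\qquad
\|\II F\|_{X^{\alpha,a}}\lesssim\|F\|_{X^{\alpha,a-1}}.
\end{equation}
We have $\II F(0)=0$, and $L\II F=F$ for $|t|<1$. We also use
\begin{equation}\label{cutoff}
\|\eta_Tu\|_{X^{\alpha,\beta}}\lesssim T^{\frac12-\beta}\|u\|_{X^{\alpha,a}}
\qquad(0\le\beta\le a,\ \ 0<T\le1).
\end{equation}
To see this, work with one mode $f(t)=e^{-in^3t}\ft u(n,t)$ at a time.
From $\|\ft f\|_{L^1}\lesssim\|f\|_{H^a}$ we get
$\|\eta_Tf\|_{L^2}\lesssim T^{\frac12}\|f\|_{H^a}$ and
\[
\|\eta_Tf\|_{H^a}\lesssim\|\eta_T\|_{H^a}\|\ft f\|_{L^1}+\|\ft{\eta_T}\|_{L^1}\|f\|_{H^a}
\lesssim T^{\frac12-a}\|f\|_{H^a}.
\]
Interpolation gives \eqref{cutoff}.

\subsection{Multilinear estimates}\label{SUB:multi}

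The resonant term is immediate. Since
$|n|^s|\ft{R(\phi)}(n)|=\frac16\big(|n|^{\frac{s-1}3}|\ft\phi(n)|\big)^3$, H\"older's inequality gives
\begin{equation}\label{Rest}
\|R(\phi)-R(\psi)\|_{H^s}\lesssim(\|\phi\|_E+\|\psi\|_E)^2\|\phi-\psi\|_E .
\end{equation}
For the other terms we prove the following.

\begin{proposition}\label{PROP:multi}
Uniformly in $N\le\infty$,
\begin{align}
\|Y_N(u,v)\|_Z&\lesssim\|u\|_{X^{-a,b}}\|v\|_{X^{-a,b}},\label{Yest}\\
\|A_N(w,v)\|_{X^{s,a-1}}&\lesssim\|w\|_{X^{-a,a}}\|v\|_{X^{-a,b}},\label{Aest}\\
\|B_N(u_1,u_2,u_3)\|_{X^{s,a-1}}&\lesssim\textstyle\prod_{j=1}^3\|u_j\|_{X^{-a,b}}.\label{Best}
\end{align}
These bounds remain true when the symbols are replaced by any symbols of no larger absolute value.
In particular, for fixed inputs, $Y_N$, $A_N$, $B_N$ converge to $Y$, $A$, $B$ in the norms on the left.
\end{proposition}

We need two lemmas. The first is a weak form of Bourgain's $L^4$ estimate \cite{BO93}, proved by the
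Cauchy-Schwarz method of \cite{KPV}.
Let $u\cdot v$ be the product $uv$ with its spatial mean removed, that is, the bilinear operator with symbol~1.

\begin{lemma}\label{LEM:product}
We have
\[
\|u\cdot v\|_{X^{0,0}}\lesssim\|u\|_{X^{0,\frac25}}\|v\|_{X^{0,\frac25}},\qquad
\|u\cdot v\|_{X^{0,-\frac25}}\lesssim\|u\|_{X^{0,0}}\|v\|_{X^{0,\frac25}}.
\]
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality, the first estimate follows from a bound, uniform in $n\ne0$ and $\s$, on
\[
\sum_{n_1}\int\jb{\s_1}^{-\frac45}\jb{\s+3nn_1n_2-\s_1}^{-\frac45}\,d\s_1
\lesssim\sum_{n_1}\jb{\s+3nn_1(n-n_1)}^{-\frac35}.
\]
If $z_1,z_2\in\mathbb C$ are the roots of the quadratic polynomial in $n_1$ on the right, then its absolute value is at least
$\min_j|n_1-\operatorname{Re}z_j|^2$. The sum is thus bounded, as $\frac65>1$.
The second estimate follows by duality, because
$\iint(u\cdot v)\overline h=\iint u\,(v\cdot\overline h)$ for functions of mean 0 and conjugation preserves the norms.
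\end{proof}

\begin{lemma}\label{LEM:symbol}
Let $D=\max(|n_1n_2|,|nn_3|)$ and $\MAX=\max(\jb\s,\jb{\s_1},\jb{\s_2},\jb{\s_3})$. Then
\[
|M-M_0|\lesssim\frac{|n|}D\,\min\Big(1,\frac{\MAX}{|nn_3|^{1/2}}\Big).
\]
\end{lemma}

\begin{proof}
On the support of $M$ we have $|\rho|\ge|m|D$, so $|M|\le|n|/D$.
On the support of $M_0$ we have $n_1n_2=-nn_3$, so $|M_0|\le|n|/D$ as well.
It therefore suffices to treat the case $\MAX\le c_1|nn_3|^{1/2}$, where $c_1\le\frac12$ is a small absolute constant.

Put $d_j=n-n_j$. Then
\[
\s_1+\s_2+\s_3-\s=3d_1d_2d_3,\qquad 2n=d_1+d_2+d_3,\qquad 2n_3=d_1+d_2-d_3 .
\]
If all the integers $d_j$ were nonzero, we would get $\MAX\gtrsim\max_j|d_j|\gtrsim|nn_3|^{1/2}$,
which is excluded for small $c_1$. As $d_3=m\ne0$, we must have $n_1=n$ or $n_2=n$.
Then $n_1n_2=-nn_3$ and $\rho=\s_1+\s_2+3nmn_3$.
Since $|\s_j|\le\frac12|nn_3|$, we have $|\rho|\ge2|nmn_3|$, and both indicators in $M$ equal 1. Hence
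\[
|M-M_0|=\Big|\frac{nm}{2\rho}-\frac1{6n_3}\Big|=\frac{|\s_1+\s_2|}{6|n_3\rho|}
\le\frac1{|n_3|}\,\frac{\MAX}{|nn_3|},
\]
which suffices because $1/|n_3|=|n|/D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:multi}]
We take absolute values of all symbols and Fourier transforms.
The last two assertions are then automatic, the convergence by dominated convergence.

\smallskip\noindent
$\bullet$ {\bf Estimate for $Y$.} By \eqref{Ysupp},
\[
|n|^{-a}\jb\s^b|n_1n_2|^a|M_Y|\lesssim|n|^{b-a}|n_1n_2|^{a+b-1}\le1 .
\]
Since $b>\frac25$, the first estimate of Lemma~\ref{LEM:product} bounds the $X^{-a,b}$ norm.
For the other part of the $Z$ norm, let
$f(n)=|n|^{-a}\|\jb\s^b\wt u(n,\s)\|_{L^2_\s}$, and define $h(n)$ likewise from $v$.
By the Cauchy-Schwarz inequality,
\[
\int_{|\s_1|\le|nn_1n_2|}|\wt u(n_1,\s_1)|\,d\s_1\lesssim|nn_1n_2|^{2\eps}|n_1|^af(n_1),
\]
and similarly for $v$. Using $|n|\le2|n_1n_2|$ and $s\le-\frac12+\eps$, we obtain
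\[
|n|^s\|\wt{Y_N(u,v)}(n,\cdot)\|_{L^1}
\lesssim|n|^{s+4\eps}\sum_{n_1+n_2=n}|n_1n_2|^{-\frac12+5\eps}f(n_1)h(n_2)
\lesssim|n|^{-1+10\eps}\|f\|_{\ell^2}\|h\|_{\ell^2}.
\]
This is square summable in $n$, and \eqref{Yest} follows.

\smallskip\noindent
$\bullet$ {\bf Estimate for $A$.} Since $s+1\le a$, on the support of $M_A$ we have
\[
|n|^s|n_1n_2|^a|M_A|\le|nn_1n_2|^a\le\jb{\s_1}^a .
\]
As $a-1<-\frac25$, the second estimate of Lemma~\ref{LEM:product} gives \eqref{Aest}.

\smallskip\noindent
$\bullet$ {\bf Estimate for $B$.} We use Lemma~\ref{LEM:symbol} together with
$D\ge|n_1n_2|^a|nn_3|^{1-a}$ and $\min(1,x)\le x^{4\eps}$:
\[
|n|^s|n_1n_2n_3|^a|M-M_0|\lesssim|nn_3|^{2\eps}\Big(\frac{\MAX}{|nn_3|^{1/2}}\Big)^{4\eps}=\MAX^{4\eps}.
\]
Since $b-4\eps=\frac25$ and $1-a-4\eps>\frac25$, this reduces \eqref{Best} to
\[
\|(u_1\cdot u_2)\cdot u_3\|_{X^{0,-\frac25}}\lesssim\textstyle\prod_{j=1}^3\|u_j\|_{X^{0,\frac25}},
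\]
which is the composition of the two estimates of Lemma~\ref{LEM:product}.
\end{proof}

\subsection{The fixed point argument}\label{SUB:fix}

We first rewrite KdV within the class $\XX$, and show that truncations of solutions nearly solve \eqref{KDVN}.
For $N<\infty$ and $\zeta\in Z$, the error will be measured by
\[
\|\zeta\|_N=\|\zeta\|_Z+\sup\big\{\|A_N(\zeta,v)\|_{X^{s,a-1}}:\ \|v\|_{X^{-a,b}}\le1\big\}.
\]
By \eqref{Aest}, $\|\zeta\|_N\lesssim\|\zeta\|_{X^{s,a}}$ uniformly in $N$.

\begin{lemma}\label{LEM:consistent}
Let $I\subset[-1,1]$ be a compact interval, and let $u\in C(I;E)$ be the restriction of a real $U$ satisfying \eqref{class}.
Then $u$ is a solution if and only if
\begin{equation}\label{Weq}
LW=A(W,U)+B(U)+R(u)\qquad\text{in the interior of }I .
\end{equation}
In that case there are real $\zeta_N=P_N\zeta_N$ with $\|\zeta_N\|_N\to0$ such that
\begin{equation}\label{forced}
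LP_Nu=Q_N(P_Nu)-\Omega_N(P_Nu)+L\zeta_N\qquad\text{in the interior of }I .
\end{equation}
\end{lemma}

\begin{proof}
Put $h_N=P_NY(U,U)-Y_N(U,U)$. By Proposition~\ref{PROP:multi}, $h_N\to0$ in $Z$.
The function $A_N(h_N,v)$ is obtained by applying to $(U,U,v)$ the symbol $M$ restricted to
\[
|n|,|m|,|n_3|\le N<\max(|n_1|,|n_2|).
\]
On this set $M_0=0$, since $M_0\ne0$ forces $\{n_1,n_2\}=\{n,-n_3\}$.
So \eqref{Best} applies, with one of the first two inputs replaced by $U-P_NU$. Hence
\[
\|h_N\|_N\lesssim\|h_N\|_Z+\|U\|_{X^{-a,b}}\|U-P_NU\|_{X^{-a,b}}\longrightarrow0 .
\]
Since $U\in X^{-a,a}+Z$, Lemma~\ref{LEM:identity} applies and gives
\begin{equation}\label{identity2}
Q_N(U)-\Omega_N(U)=LY_N(U,U)+F_N+P_NR(U),
\end{equation}
where $F_N:=A_N(W+h_N,U)+B_N(U)$ converges to $F:=A(W,U)+B(U)$ in $X^{s,a-1}$.

Let $N\to\infty$ in \eqref{identity2}, in the sense of distributions on the interior of $I$.
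By \eqref{Rest}, $P_NR(u)\to R(u)$.
The sequence $|\ft u(k,t)|^2/|k|$ is bounded by $\|u(t)\|_E^2$ and tends to 0, because $\frac{2(s-1)}3\ge-1$.
So $|\omega_n|\le|n|\|u(t)\|_E^2$, and $\omega_n\to0$ for fixed $n$ and $t$. Thus $\Omega_N(u)\to0$.
Also $(1-P_N)\dx(P_Nu)^2\to0$, since its coefficients are $O(N^3)$ and are supported in $N<|n|\le2N$.
We conclude that
\[
-\tfrac12\dx(P_Nu)^2\longrightarrow LY(U,U)+F+R(u).
\]
As $Lu=LW+LY(U,U)$, this proves the first claim. If \eqref{Weq} holds, then
\[
LP_Nu=LY_N(U,U)+Lh_N+P_NF+P_NR(u).
\]
Comparing with \eqref{identity2}, we get \eqref{forced} with $\zeta_N=h_N+\II(P_NF-F_N)$.
By \eqref{linear}, $\|\zeta_N\|_N\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:local}]
$\bullet$ {\bf Part 1: the contraction.}
Let $N\le\infty$ and $T=T_K\le\frac12$. Take real $\phi=P_N\phi$ and $\zeta=P_N\zeta$ with
\[
\|\phi\|_E\le K,\qquad\|\zeta\|_N\le T^{3\eps}.
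\]
For $N=\infty$ we take $\zeta=0$.
We work in the closed unit ball of real pairs $(r,y)\in X^{s,a}\times Z$, for the norm
$\|r\|_{X^{s,a}}+T^{-2\eps}\|y\|_Z$. Given such a pair, put
\[
w=\eta_T\big(S(t)\phi+r\big),\qquad v=w+y,
\]
and define $\Gamma(r,y)=(r^*,y^*)$ by
\begin{align*}
y^*&=Y_N(v,v)+\zeta,\\
r^*&=-\eta S(t)y^*(0)+\II\big[A_N(w+\zeta,v)+B_N(v)+\eta_TP_NR(v)\big].
\end{align*}
By \eqref{embed}, $v\in C(\R;E)$. Since $\eta_T=\eta_T\eta$, the estimates \eqref{linear} and \eqref{cutoff} give
\begin{equation}\label{sizes}
\|w\|_{X^{-a,a}}\lesssim T^{-\eps}K,\qquad\|v\|_{X^{-a,b}}\lesssim T^{2\eps}K,\qquad
\sup_t\|v(t)\|_E\lesssim K .
\end{equation}
Proposition~\ref{PROP:multi}, \eqref{linear}, and \eqref{Rest} now yield
\begin{align*}
T^{-2\eps}\|y^*\|_Z&\lesssim T^{2\eps}K^2+T^\eps,\\
\|r^*\|_{X^{s,a}}&\lesssim\|y^*\|_Z+T^\eps K^2+T^{5\eps}K+T^{6\eps}K^3+T^{\frac12}K^3 .
\end{align*}
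Both right sides are $O(T^\eps K^3)=O(c^\eps)$.
For two pairs at distance $d$, the differences of the corresponding $w$ and $v$ obey \eqref{sizes} with $d$ in place of $K$.
By multilinearity and \eqref{Rest}, their images are at distance $O(T^\eps K^2d)$.
For small $c$, the map $\Gamma$ therefore sends the ball into itself and has Lipschitz constant at most $\frac12$.
The same estimates show that $\Gamma$, and hence its fixed point, is Lipschitz in $(\phi,\zeta)$
for the norm $\|\phi\|_E+\|\zeta\|_N$. The Lipschitz constant depends on $K$ but not on $N$.

Let $v_N[\phi,\zeta]$ be the function $v$ associated with the fixed point.
It lies in the range of $P_N$, and it satisfies $v(0)=\phi$ and $v-Y_N(v,v)=w+\zeta$.
For $|t|<T$ we have $v-S(t)\phi=r+y$ and
\begin{equation}\label{weq}
Lw=A_N(w+\zeta,v)+B_N(v)+P_NR(v).
\end{equation}

\smallskip\noindent
$\bullet$ {\bf Part 2: proof of (i).}
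For $N=\infty$, the function $U=v_\infty[\phi,0]$ satisfies \eqref{class} with $W=w$, and \eqref{weq} is \eqref{Weq}.
By Lemma~\ref{LEM:consistent} it is a solution on $[-T,T]$.
The difference $U-S(t)\phi=r+y\in C([-T,T];H^s)$ is Lipschitz in $\phi$ by Part~1.

For $N<\infty$, equation \eqref{weq} and Lemma~\ref{LEM:identity} show that $v=v_N[\phi,\zeta]$ satisfies
\begin{equation}\label{ODE}
Lv=Q_N(v)-\Omega_N(v)+L\zeta,\qquad v=P_Nv,\qquad v(0)=\phi
\end{equation}
for $|t|<T$. This finite dimensional problem has at most one continuous solution on any interval containing 0,
by Gronwall's inequality for the difference of two solutions, in which $\zeta$ cancels.
In particular, $\Phi^N_t\phi=v_N[P_N\phi,0](t)$ for $\|\phi\|_E\le K$ and $|t|\le T$,
and \eqref{sizes} gives the last claim of (i).

\smallskip\noindent
$\bullet$ {\bf Part 3: proof of (ii).}
Let $K=1+\sup_{t\in I}\|u(t)\|_E$.
We can cut $I$, at 0 and at finitely many other points, into compact intervals of length at most $T_K$,
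on each of which $u$ has an extension satisfying \eqref{class}.
By time translation and induction on these intervals, it suffices to prove the following when $I$ is a single such interval containing 0:
if $\phi_N=P_N\phi_N\to u(0)$ in $E$, then $\Phi^N_t\phi_N\to u(t)$ in $C(I;E)$.

Let $\zeta_N$ be as in Lemma~\ref{LEM:consistent}, and take $N$ so large that
$\|\zeta_N\|_N\le T_K^{3\eps}$ and $\|\phi_N\|_E\le K$.
By \eqref{forced} and uniqueness for \eqref{ODE}, on $I$ we have
\[
P_Nu=v_N[P_Nu(0),\zeta_N],\qquad\Phi^N_t\phi_N=v_N[\phi_N,0].
\]
The Lipschitz bound of Part~1 then gives
\[
\sup_{t\in I}\|P_Nu(t)-\Phi^N_t\phi_N\|_E\le C(K)\big(\|P_Nu(0)-\phi_N\|_E+\|\zeta_N\|_N\big)\longrightarrow0 .
\]
Since $u(I)$ is compact in $E$, we also have $P_Nu\to u$ in $C(I;E)$, and (ii) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIT} A.~Babin, A.~Ilyin, E.~Titi,
\emph{On the regularization mechanism for the periodic Korteweg-de Vries equation},
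Comm. Pure Appl. Math. 64 (2011), 591--648.

\bibitem{BO93} J.~Bourgain,
\emph{Fourier transform restriction phenomena for certain lattice subsets and applications to
nonlinear evolution equations II}, Geom. Funct. Anal. 3 (1993), 209--262.

\bibitem{BO94} J.~Bourgain,
\emph{Periodic nonlinear Schr\"odinger equation and invariant measures},
Comm. Math. Phys. 166 (1994), 1--26.

\bibitem{BO97} J.~Bourgain,
\emph{Periodic Korteweg de Vries equation with measures as initial data},
Selecta Math. (N.S.) 3 (1997), 115--159.

\bibitem{CM} S.~Cambronero, H.~P.~McKean,
\emph{The ground state eigenvalue of Hill's equation with white noise potential},
Comm. Pure Appl. Math. 52 (1999), 1277--1294.

\bibitem{CH} M.~Christ,
\emph{Power series solution of a nonlinear Schr\"odinger equation},
in Mathematical Aspects of Nonlinear Dispersive Equations, Ann. of Math. Stud. 163,
Princeton Univ. Press, 2007, 131--155.

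\bibitem{CCT} M.~Christ, J.~Colliander, T.~Tao,
\emph{Asymptotics, frequency modulation, and low regularity ill-posedness for canonical defocusing equations},
Amer. J. Math. 125 (2003), 1235--1293.

\bibitem{CKSTT03} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao,
\emph{Sharp global well-posedness for KdV and modified KdV on $\R$ and $\T$},
J. Amer. Math. Soc. 16 (2003), 705--749.

\bibitem{CKSTT05} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao,
\emph{Symplectic nonsqueezing of the Korteweg-de Vries flow},
Acta Math. 195 (2005), 197--252.

\bibitem{KT} T.~Kappeler, P.~Topalov,
\emph{Global wellposedness of KdV in $H^{-1}(\T,\R)$},
Duke Math. J. 135 (2006), 327--360.

\bibitem{KPV} C.~Kenig, G.~Ponce, L.~Vega,
\emph{A bilinear estimate with applications to the KdV equation},
J. Amer. Math. Soc. 9 (1996), 573--603.

\bibitem{KMV} R.~Killip, J.~Murphy, M.~Vi\c{s}an,
\emph{Invariance of white noise for KdV on the line},
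Invent. Math. 222 (2020), 203--282.

\bibitem{KV} R.~Killip, M.~Vi\c{s}an,
\emph{KdV is well-posed in $H^{-1}$},
Ann. of Math. 190 (2019), 249--305.

\bibitem{MO} R.~McConnell, S.~Oh,
\emph{On local well-posedness of the periodic Korteweg-de Vries equation below $H^{-\frac12}(\T)$},
arXiv:2411.15069.

\bibitem{OH1} T.~Oh,
\emph{Invariance of the white noise for KdV},
Comm. Math. Phys. 292 (2009), 217--236.

\bibitem{OH2} T.~Oh,
\emph{Periodic stochastic Korteweg-de Vries equation with additive space-time white noise},
Anal. PDE 2 (2009), 281--304.

\bibitem{OH3} T.~Oh,
\emph{White noise for KdV and mKdV on the circle},
arXiv:1007.1954.

\bibitem{OQV} T.~Oh, J.~Quastel, B.~Valk\'o,
\emph{Interpolation of Gibbs measures with white noise for Hamiltonian PDE},
J. Math. Pures Appl. 97 (2012), 391--410.

\bibitem{QV} J.~Quastel, B.~Valk\'o,
\emph{KdV preserves white noise},
Comm. Math. Phys. 277 (2008), 707--714.

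\bibitem{TAO} T.~Tao,
\emph{Nonlinear Dispersive Equations: Local and Global Analysis},
CBMS Regional Conference Series in Mathematics 106, Amer. Math. Soc., 2006.

\bibitem{TZ} N.~Tzvetkov,
\emph{Invariant measures for the defocusing nonlinear Schr\"odinger equation},
Ann. Inst. Fourier 58 (2008), 2543--2604.

\end{thebibliography}

\end{document}
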